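\documentclass[11pt,a4paper]{report}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\obs}{\mathit{obs}}
\newcommand{\Good}{\mathit{Good}}
\newcommand{\exit}{\mathit{exit}}
\newcommand{\fin}{\mathit{end}}
\newcommand{\KB}{<_{\mathrm{KB}}}
\newcommand{\hint}[1]{\tag*{\{#1\}}}

\title{Refinement of Fair Angelic Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Abstract}
A process with angelic and demonic choice is a game, and its meaning is the collection of postconditions that the angel can establish. Refinement is inclusion between these collections. For reactive processes with fairness, a postcondition is an arbitrary set of infinite traces, so it is not evident that refinement can be checked even when there are finitely many states.

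We prove three results about finite-state processes. First, $\omega$-regular postconditions suffice: if any set of traces refutes a refinement, then an $\omega$-regular set does. Second, refinement is decidable when the angel of the specification is only weakly fair, and it is then EXPTIME-complete for any bounded number of strong fairness constraints. Third, refinement is undecidable in general. It is $\Pi^0_1$-complete already for sequential processes with one weak and one strong constraint each, so no effective calculus proves all valid refinements. In the terminology of Alur, Henzinger, Kupferman and Vardi, alternating trace containment is undecidable under fairness, although it remains EXPTIME-complete under weak fairness.

\chapter{Introduction}
This chapter explains the refinement problem for angelic processes and its place in the literature. It then summarises our results and the organisation of the paper.

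\section{Motivation}
In the refinement calculus~\cite{BW}, a program with both kinds of nondeterminism denotes a monotonic predicate transformer, or equivalently an upward-closed multirelation~\cite{Rew}. Ribeiro's thesis~\cite{Rib}, and the subsequent article with Cavalcanti~\cite{RC}, carry this view over to CSP. Their angelic choice is the least upper bound for refinement, and it can discard a whole sequence of interactions that leads to divergence. The aim is a process algebra in which specifications with angelic choice are refined step by step. Among the tasks that the thesis leaves open are the development of algebraic laws and of tool support.

Both tasks depend on how hard refinement is. For ordinary finite-state processes it is decidable, and model checking for CSP rests on this fact. Observations in~\cite{Rib} are finite, but liveness and fairness require infinite traces~\cite{Ros}. Predicate transformers on sets of infinite traces have been used as a semantics of reactive systems by Preoteasa and Tripakis~\cite{PT}. With demonic choice alone, refinement under fairness is inclusion of $\omega$-automata, and is still decidable.

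With both choices, the closest results concern alternating transition systems. Alur, Henzinger, Kupferman and Vardi~\cite{AHKV} call the relation \emph{alternating trace containment}, and prove it EXPTIME-complete without fairness. In that case the traces allowed by a strategy form a closed set, which a tree automaton can read as a set of finite prefixes. Fairness constraints for such systems are standard~\cite{AHK}, and the stronger relation of fair alternating \emph{simulation} is decidable~\cite{CCK}. However, the fair traces allowed by a strategy are not determined by their prefixes, and need not even form a Borel set. We know of no earlier decidability or undecidability result for trace containment in this setting.

Two other lines of work are related. Games in which two players with private information must coordinate are undecidable~\cite{PR}, and corridor tilings have been used for lower bounds in that area~\cite{BM}. There the game itself compares the moves of the two players. Our two games each have perfect information, and have only the trace in common. Boja\'nczyk, Casares, Manthe and Parys~\cite{BCMP} study automata for monadic logic on trees with quantification over Borel sets of branches. They conjecture a finite-memory property for the associated games, and prove it in restricted cases. The full logic has very recently been shown undecidable~\cite{Borel}. That statement does not settle our problem, which has one quantified set and asks only who wins two finite games.

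\section{Objectives}
We address the following question.
\begin{center}
\begin{minipage}{0.84\linewidth}
\begin{center}\textbf{Research Question}\end{center}
\emph{Given two finite-state processes with angelic choice, demonic choice and fairness, which postconditions are needed to tell them apart, and can refinement between them be decided?}
\end{minipage}
\end{center}
We work directly with transition systems, so that the answer does not depend on a particular syntax. No assumption is made on postconditions, and no determinacy hypothesis beyond ZFC is used.

\section{Overview of Results}
We write $P\sqsubseteq Q$ when $Q$ refines the specification $P$. Our main results are as follows.
\begin{enumerate}
\item $P\sqsubseteq Q$ holds if, and only if, $Q$ establishes every $\omega$-regular postcondition that $P$ establishes (Theorem~\ref{thm:regular}).
\item Refinement is decidable if the angel of $P$ has only weak fairness constraints. It is then EXPTIME-complete for any fixed bound on the number of the remaining strong constraints (Theorem~\ref{thm:weak}).
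\item In general, refinement is $\Pi^0_1$-complete. One weak and one strong constraint in each process suffice for hardness (Theorem~\ref{thm:undecidable}).
\end{enumerate}
The processes in the third result have no parallel composition, counters or unbounded data. For any given $\omega$-regular postcondition, each of them is an ordinary $\omega$-regular game.

\section{Outline}
Chapter~\ref{ch:model} defines the model. Chapters~\ref{ch:regular}, \ref{ch:weak} and~\ref{ch:strong} establish the three results in turn, and Chapter~\ref{ch:end} concludes. The longer proofs for Chapters~\ref{ch:model} to~\ref{ch:weak} are given in full in the appendices.

\chapter{Fair Angelic Processes}\label{ch:model}
We begin with processes and their refinement order. Fairness and the operators come next, followed by the known results on which we rely.

\section{Definition}
We fix a finite alphabet $\Sigma$ of events. Throughout, $\overline W$ is the complement of $W$ in $\Sigma^\omega$.

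\begin{define}[Process]
A \emph{process} consists of a finite set $S$ of states, an initial state, a finite set $D\subseteq\mathbb N$ of \emph{priorities}, a \emph{kind} in $\{\bot,\obs,\top\}$ for each priority, and a set $\delta(s)$ of \emph{moves} for each state $s$. A move is a set of \emph{steps} $(a,p,s')\in\Sigma\times D\times S$.
\end{define}

Thus $\delta$ is a multirelation. The angel selects a move, and the demon selects a step in it. This is the reading that matches weakest preconditions; the encoding in~\cite{Rib} uses the opposite one. Finite observations, such as termination or a refusal, can be represented by a special event followed by an infinite padding $\checkmark^\omega$.

\begin{define}[Strategy]
A \emph{strategy} $\sigma$ assigns a move $\sigma(h)\in\delta(s)$ to each of its \emph{histories} $h$, where $s$ is the last state of $h$. The empty sequence is a history, ending in the initial state. The other histories are the sequences $ht$, where $h$ is a history and $t\in\sigma(h)$. A \emph{play} is an infinite sequence of steps whose finite prefixes are all histories.
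\end{define}

The events of a history or play form its \emph{trace}, and a history with trace $u$ is said to be \emph{over} $u$. The \emph{limit priority} of a play is the greatest priority that occurs infinitely often. The play has the kind of that priority: it is abortive ($\bot$), observable ($\obs$) or miraculous ($\top$). A strategy is \emph{safe} if it has no abortive play. We write $\Out(\sigma)$ for the set of traces of its observable plays.

\section{Refinement}
Refinement is defined as for predicate transformers.

\begin{define}[Refinement]
A process $P$ \emph{establishes} $W\subseteq\Sigma^\omega$, written $P\models W$, if it has a safe strategy $\sigma$ with $\Out(\sigma)\subseteq W$. We define
\[P\sqsubseteq Q\iff\forall W\subseteq\Sigma^\omega\bullet(P\models W\implies Q\models W).\]
Two processes are \emph{equivalent} if each refines the other.
\end{define}

The postconditions established by a process form an upward-closed family. In terms of strategies, $P\sqsubseteq Q$ says that for every safe $\sigma$ of $P$ there is a safe $\tau$ of $Q$ with $\Out(\tau)\subseteq\Out(\sigma)$. When all priorities are observable, this is alternating trace containment.

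\section{Fairness}
Priorities are a normal form for fairness. In a \emph{process with fairness constraints}, each step carries a set of marks instead of a priority. A \emph{weak} constraint requires a given mark to occur infinitely often. A \emph{strong} constraint requires that if one given mark occurs infinitely often, then so does another. Each constraint belongs to the angel or to the demon. A play is abortive if it violates a constraint of the angel. Otherwise it is miraculous if it violates a constraint of the demon, and observable if it does not.

\begin{define}[Tame]
A process is \emph{tame} if it has no priorities $p<q<r$ of kinds $\bot$, $\obs$ and $\top$ arranged so that $p$ is $\top$, $q$ is $\bot$ and $r$ is $\obs$.
\end{define}

The two presentations are related by the following lemma. Proofs for this chapter are in Appendix~\ref{app:model}.

\begin{lemma}\label{lem:fair}
A process with fairness constraints can be effectively converted into an equivalent process with priorities, which is tame if the angel has only weak constraints. For a bounded number of strong constraints, the conversion takes polynomial time and uses a bounded number of priorities.
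\end{lemma}

\section{Operators}
The process $\mathit{Chaos}$ has no moves, and so establishes nothing. The prefixing $a\to P$ starts with a single step, labelled $a$, to the initial state of $P$. For the choices we make the states and priorities of $P$ and $Q$ disjoint, and add a new initial state. In $P\sqcup Q$ it has the initial moves of both operands. In $P\sqcap Q$ its moves are the unions of an initial move of $P$ with one of $Q$. These operators give the union and the intersection of the families of postconditions.

\begin{example}
The process $a\to\mathit{Chaos}$ has no strategy. Hence $(a\to\mathit{Chaos})\sqcup Q$ is equivalent to $Q$, which is the characteristic law of the angelic processes of~\cite{Rib}.
\end{example}

We also need an operator that exchanges the players.

\begin{define}[Dual]
The \emph{dual} $P^d$ has the states and priorities of $P$, with the kinds $\bot$ and $\top$ exchanged. Its moves at $s$ are the sets of steps that intersect every move in $\delta(s)$.
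\end{define}

\begin{lemma}\label{lem:dual}
Provided $W$ is Borel, exactly one of $P\models W$ and $P^d\models\overline W$ holds.
\end{lemma}

\section{Known Results}
We use the following facts.
\begin{description}
\item[K1] Two-player games of perfect information with finitely many options per turn and a Borel winning condition are determined~\cite{Mar}.
\item[K2] In a parity game with finitely many priorities, on a possibly infinite graph, each player has one positional strategy that wins from all of that player's winning positions~\cite{GTW}.
\item[K3] Alternating parity tree automata are closed under intersection and complement with linear growth. Their emptiness is decidable in exponential time, and a nonempty one accepts a regular tree~\cite{MS,GTW}.
\item[K4] A nondeterministic B\"uchi automaton with $n$ states has an equivalent deterministic parity automaton with at most $2n$ priorities~\cite{Pit}.
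\item[K5] Equivalence, and hence inclusion, of nondeterministic automata on finite ranked trees is EXPTIME-hard~\cite{Sei}.
\end{description}

\chapter{Regular Postconditions}\label{ch:regular}
Here we show that a failure of refinement always has an $\omega$-regular witness. Section~\ref{sec:borel} replaces an arbitrary witness by a Borel one, and Section~\ref{sec:label} replaces that by one described with finitely many labels. Section~\ref{sec:aut} then applies tree automata. The proofs not given here are in Appendix~\ref{app:regular}.

\section{From Arbitrary to Borel Postconditions}\label{sec:borel}
A $\mathbf\Pi^0_3$ set is the complement of a countable union of $G_\delta$ sets. Although $\Out(\sigma)$ may be more complicated, the angel can always improve her strategy to meet a postcondition of this class.

\begin{theorem}\label{thm:borel}
If $P\models W$, then $P\models C$ for some $\mathbf\Pi^0_3$ set $C\subseteq W$.
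\end{theorem}

This gives refinement a symmetric description. We call $R_0$ and $R_1$ \emph{separable} if $R_0\models W$ and $R_1\models\overline W$ for some $W$, that is, if they have safe strategies $\sigma_0$ and $\sigma_1$ with $\Out(\sigma_0)\cap\Out(\sigma_1)=\emptyset$.

\begin{lemma}\label{lem:sep}
Provided $R=Q^d$ or $Q=R^d$, we have $P\not\sqsubseteq Q$ if, and only if, $P$ and $R$ are separable.
\end{lemma}
\begin{proof}
\begin{align*}
&P\not\sqsubseteq Q\hint{Theorem~\ref{thm:borel} and upward closure}\\
\iff{}&\exists\text{ Borel }W\bullet P\models W\land Q\not\models W\hint{Lemma~\ref{lem:dual}}\\
\iff{}&\exists\text{ Borel }W\bullet P\models W\land R\models\overline W\hint{Theorem~\ref{thm:borel} and upward closure}\\
\iff{}&\exists W\bullet P\models W\land R\models\overline W
\end{align*}
\end{proof}

\section{From Borel Postconditions to Labellings}\label{sec:label}
The next class of postconditions can be read by a tree automaton.

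\begin{define}[Labelling]
A \emph{labelling of height $e$} is a function $\nu:\Sigma^*\to\{0,\dots,e\}$. The postcondition $W_\nu$ contains the traces for which the greatest label taken by infinitely many prefixes is even.
\end{define}

\begin{theorem}\label{thm:label}
If $R_0$ and $R_1$ are separable, then $R_0\models W_\nu$ and $R_1\models\overline{W_\nu}$ for some labelling $\nu$.
\end{theorem}

The proof separates two disjoint $\mathbf\Pi^0_3$ sets by a set built through a well-founded nesting. Since the processes are finite, each nested component has one of finitely many tasks to perform. This allows the depth of the nesting to be made finite.

\section{From Labellings to Automata}\label{sec:aut}
For a fixed height, the existence of a witness is an emptiness problem.

\begin{lemma}\label{lem:aut}
Given $P$, $Q$ and $e$, it is decidable whether some labelling $\nu$ of height $e$ satisfies $P\models W_\nu$ and $Q\not\models W_\nu$. If one does, then $W_\nu$ can be chosen $\omega$-regular. For a bounded number of priorities, the time needed is exponential in a polynomial in $|P|+|Q|+e$.
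\end{lemma}

We can now establish our first main result.

\begin{theorem}\label{thm:regular}
$P\sqsubseteq Q$ holds if, and only if, $Q$ establishes every $\omega$-regular postcondition that $P$ establishes. Failure of refinement is recursively enumerable.
\end{theorem}
\begin{proof}
One implication is immediate. If $P\not\sqsubseteq Q$, then Lemma~\ref{lem:sep} and Theorem~\ref{thm:label} give $\nu$ with $P\models W_\nu$ and $Q^d\models\overline{W_\nu}$. By Lemma~\ref{lem:dual}, $Q\not\models W_\nu$. Lemma~\ref{lem:aut} gives an $\omega$-regular witness, and applying its test for $e=0,1,\dots$ detects every failure.
\end{proof}

\section{Final Considerations}
Refinement is the same relation whether postconditions range over all sets, Borel sets or $\omega$-regular sets. The argument does not bound the height of the witness. The next two chapters show that there is a computable bound under weak fairness, and none in general.

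\chapter{Weak Fairness}\label{ch:weak}
We first bound the height of the postconditions that matter for a tame process, and then derive a decision procedure. The proofs not given here are in Appendix~\ref{app:weak}.

\section{Postconditions of Tame Processes}
For tame processes, Theorem~\ref{thm:borel} can be strengthened.

\begin{theorem}\label{thm:tame}
There is a constant $c$ such that, if $P$ is tame and $P\models W$, then $P\models W_\nu$ for some labelling $\nu$ of height $c\,|S|(|D|+1)$ with $W_\nu\subseteq W$.
\end{theorem}

The labelling depends on $W$, but its height does not.

\section{Deciding Refinement}
It is enough for one side of the comparison to be tame.

\begin{theorem}\label{thm:decide}
Provided $P$ or $Q^d$ is tame, $P\sqsubseteq Q$ is decidable. For a bounded number of priorities, it is decidable in exponential time.
\end{theorem}
\begin{proof}
Suppose $P\not\sqsubseteq Q$. By Lemma~\ref{lem:sep}, there is $W$ with $P\models W$ and $Q^d\models\overline W$. If $P$ is tame, we shrink $W$ to a set $W_\nu$ by Theorem~\ref{thm:tame}. If $Q^d$ is tame, we shrink $\overline W$ to a set $W_\mu$, and put $\nu=\mu+1$, so that $W_\nu=\overline{W_\mu}$. In both cases $P\models W_\nu$ and $Q^d\models\overline{W_\nu}$, and hence $Q\not\models W_\nu$. The height of $\nu$ is polynomial in $|P|+|Q|$, so one application of Lemma~\ref{lem:aut} decides refinement.
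\end{proof}

The upper bound is matched by very simple processes.

\begin{lemma}\label{lem:hard}
Refinement is EXPTIME-hard for processes whose only fairness constraint is one weak constraint of the angel.
\end{lemma}

\begin{theorem}\label{thm:weak}
Provided the angel of $P$ has only weak constraints, $P\sqsubseteq Q$ is decidable. For every fixed $k\ge0$, this problem is EXPTIME-complete for processes with at most $k$ strong constraints.
\end{theorem}
\begin{proof}
Combine Lemma~\ref{lem:fair}, Theorem~\ref{thm:decide} and Lemma~\ref{lem:hard}.
\end{proof}

\section{Final Considerations}
Theorem~\ref{thm:weak} covers arbitrary weak fairness for both players in both processes. It also covers the version of alternating trace containment in which unfair computations are simply discarded, since all constraints then belong to the demon.

\chapter{Strong Fairness}\label{ch:strong}
This chapter proves undecidability. Section~\ref{sec:tiling} fixes a tiling problem, and Section~\ref{sec:proc} turns an instance into two processes. Sections~\ref{sec:complete} and~\ref{sec:sound} show that these are separable exactly when the instance has a solution.

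\section{Tilings}\label{sec:tiling}
We use tilings of infinite height whose width is finite but not given.

\begin{define}[Strip]
A \emph{tiling system} has a finite set $T$ of tiles, subsets $T_{\rm first}$, $T_{\rm left}$ and $T_{\rm right}$, and relations $H,V\subseteq T\times T$. We require that $V$ relates only tiles that are both in $T_{\rm right}$ or both outside it. A \emph{row} is a finite word that starts in $T_{\rm left}$, has consecutive tiles in $H$, and has its last tile and no other in $T_{\rm right}$. Columns are numbered from $1$. A \emph{strip} is an infinite sequence of rows of equal length, the first over $T_{\rm first}$, in which successive tiles of each column are in $V$.
\end{define}

The existence of a strip is $\Sigma^0_1$-hard. Given a deterministic Turing machine with a one-way tape, we modify it so that it idles after halting, and otherwise visits unboundedly many cells. In the usual encoding of configurations by rows, with the head forbidden to cross a border, a strip exists exactly when the machine halts on the blank tape.

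\section{The Processes $R_0$ and $R_1$}\label{sec:proc}
In both processes the angel announces tiles, row by row. She also holds a token, which she may privately place on one tile of each row to check $V$. The token of $R_i$ is placed in columns congruent to $i$ modulo $2$. At any tile the demon may \emph{exit}, which restarts the announcement. The priorities of exits are designed to keep tokens in fixed columns.

\begin{define}[$R_i$]
The events are the tiles, $\exit$, $\checkmark$, and $\mathit{test}_t$ for $t\in T$. The priorities $0,1,2,3$ have kinds $\top,\obs,\bot,\obs$, respectively. There is a state $\fin$ with the single move $\{(\checkmark,1,\fin)\}$. Every other state has three components:
\begin{itemize}
\item a \emph{control}, which records the previous tile of the row, if any, the parity of the current column, and whether this is the first row;
\item a \emph{mode}, which is \emph{anchor}, \emph{waiting} or \emph{placed};
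\item a \emph{memory}, which is a tile or is empty.
\end{itemize}
Initially the control is at column $1$ of the first row, the mode is anchor, and the memory is empty.

To make a move, the angel chooses a tile $t$ allowed by $T_{\rm first}$, $T_{\rm left}$ and $H$ at the current control. She may also \emph{place} the token, provided the mode is waiting, the column is congruent to $i$, and the memory is empty or is $V$-related to $t$. Placing sets the mode to placed and the memory to $t$. The move contains the following steps.
\begin{enumerate}
\item There is a step with event $t$ and priority $0$ that advances the control. If $t\in T_{\rm right}$, a new row begins. In that case a placed token becomes waiting and keeps its memory, while a token that is still waiting has its memory emptied.
\item In $R_0$ there is the step $(\mathit{test}_t,0,\fin)$. In $R_1$ there are the steps $(\mathit{test}_{t'},0,\fin)$ for all $t'\ne t$.
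\item There is a \emph{continuing} step with event $\exit$ and the priority given in Table~\ref{tab:exit}. It resets the control and memory. An anchor remains an anchor, and any other mode becomes waiting.
\item Whenever there is a continuing step, there is also a \emph{renewing} step with event $\exit$ and priority $3$. It resets the control and memory, and sets the mode to waiting.
\end{enumerate}
\end{define}

\begin{table}[ht]
\centering
\begin{tabular}{lc}
\toprule
Situation after the angel's choice & Priority\\
\midrule
Anchor, or placed earlier in this row & $0$\\
Placed by this move & $1$\\
Waiting, in a column congruent to $i$ & $2$\\
Waiting, in a column not congruent to $i$ & no $\exit$ step\\
\bottomrule
\end{tabular}
\caption{Continuing steps of $R_i$}\label{tab:exit}
\end{table}

A play is abortive when it has infinitely many steps of priority $2$ and only finitely many renewals. The column of each exit is determined by the trace.

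\section{From Strips to Strategies}\label{sec:complete}
Given a strip, the angel lets the exits dictate the column in which she places the token.

\begin{lemma}\label{lem:complete}
If there is a strip, then $R_0$ and $R_1$ are separable.
\end{lemma}
\begin{proof}
Let the strip have width $n$. In both processes the angel announces it, starting afresh after each exit. She keeps a \emph{level} $\ell\in\{0,\dots,n,\infty\}$, initially $0$, and places the token in column $\ell$ of every row if $1\le\ell\le n$. A renewal sets $\ell$ to $\infty$. A step of priority $2$ in column $j$ sets $\ell$ to $j$. These placements are legal, since $\ell$ has the right parity and changes only at exits. A step of priority $2$ strictly lowers $\ell$, and only a renewal raises it. Both strategies are therefore safe.

Plays that reach $\fin$ have different traces in the two processes, because the announcements agree. Any other play with finitely many exits is miraculous. It remains to consider a trace with infinitely many exits. Let $j$ be the least column with infinitely many exits, and take $i\not\equiv j\pmod 2$. We show that every play of $R_i$ with this trace is miraculous.

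Consider the play after the last exit in a column below $j$. The level is never $j$, by parity. If it ever exceeds $j$, then it continues to do so. At the next exit in column $j$ the token is then waiting, and there is no $\exit$ step, which is impossible. So the level stays below $j$, and all remaining steps have priority $0$.
\end{proof}

\section{From Strategies to Strips}\label{sec:sound}
For the converse we build a ruler, one token at a time, in the manner of a finite-injury argument. The token for a new column cannot keep being late, because of priority $2$. It cannot keep being early, because this produces a trace observable in both processes.

\begin{lemma}\label{lem:sound}
If $R_0$ and $R_1$ are separable, then there is a strip.
\end{lemma}
\begin{proof}
Let $\sigma_0$ and $\sigma_1$ be safe, with $\Out(\sigma_0)\cap\Out(\sigma_1)=\emptyset$. Suppose that there is no strip.

\emph{Announcements.} If a history of $\sigma_0$ over $u$ chooses $t$, and a history of $\sigma_1$ over $u$ chooses another tile, then $u\,\mathit{test}_t\,\checkmark^\omega$ belongs to both $\Out(\sigma_0)$ and $\Out(\sigma_1)$. Hence, whenever both strategies have histories over a word $u$ of tiles and exits, all those histories choose the same tile. We call it the tile \emph{announced} after $u$. By induction, both strategies have a history in anchor mode over every word built from announced tiles and exits.

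Such a word is a \emph{restart} if it is empty or ends in $\exit$. Its \emph{run} is the infinite sequence of tiles announced afterwards if there is no further exit. The run splits into rows, possibly ending with an infinite unfinished row. By a \emph{token} we now mean a history of $\sigma_0$ or $\sigma_1$ over a restart. It has a unique extension along the run, which is placed at most once in each row. Exiting at any tile of the run gives a new restart. The token \emph{survives} if its extension has an $\exit$ step there, and we can then \emph{continue} it or \emph{renew} it.

\emph{Rulers.} A \emph{$k$-ruler} is a restart with tokens $h_{-1},h_0,\dots,h_k$, where $h_j$ belongs to $\sigma_{j\bmod2}$ and $h_{-1},h_0$ are anchors, that has the following property.
\begin{quote}
All the tokens can be continued through any finite sequence of exits in columns at least $k$. After any such sequence, each $h_j$ with $1\le j\le k$ is placed in column $j$ in every row that has at least $j$ tiles.
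\end{quote}
The empty trace with the two initial histories is a $0$-ruler. Exits in columns at least $k$ turn a $k$-ruler into a $k$-ruler.

The run of a $k$-ruler has a tile in column $k+1$. Otherwise all its rows have length at most $k$. The tokens then enforce $V$ between successive rows in all the columns that they share. Since $V$ respects $T_{\rm right}$, successive rows have equal length, and the run is a strip.

\emph{Extending a ruler.} We claim that from any $k$-ruler we can reach a $(k+1)$-ruler in which the old tokens have been continued, and $h_{k+1}$ extends the old $h_{k-1}$ by a segment that contains a renewal.

We exit in column $k+1$, continue all the old tokens, and let $g$ be the renewal of $h_{k-1}$. Call a restart \emph{faulty} if its run has a row with at least $k+1$ tiles in which $g$ is not placed in column $k+1$. At a restart that is not faulty, $g$ survives every exit in a column at least $k+1$. So if no faulty restart is reachable by zero or more such exits, continuing all tokens, we obtain a $(k+1)$-ruler with $h_{k+1}=g$.

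Otherwise we go to a faulty restart, and take a row that witnesses the fault. There are two cases, in both of which the old tokens are continued.
\begin{description}
\item[Late.] The token $g$ is still waiting after the angel's choice in column $k+1$. We exit there and continue $g$, with priority $2$.
\item[Early.] The token $g$ is placed before column $k+1$. By parity it is placed in a column at most $k-1$, and so $k\ge2$. We exit in column $k$ and renew $g$. The token $h_k$ is continued with priority $1$.
\end{description}
We then repeat the argument with the new $g$. If this never stops, the successive extensions of $g$ and of $h_k$ form two plays with the same trace, one in each process. From now on the play of $h_k$ has only priorities $0$ and $1$. If the early case occurs finitely often, then the play of $g$ has limit priority $2$, contradicting safety. If it occurs infinitely often, then the limit priorities are $3$ and $1$. Both plays are observable, contradicting disjointness. This proves the claim.

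\emph{The limit.} By the claim there is a sequence of $k$-rulers for $k=0,1,\dots$, with increasing restarts. Let $g_k$ be the last token of the $k$-ruler. Then $g_{k+2}$ extends $g_k$ by a segment containing a renewal. The histories $g_0,g_2,\dots$ therefore converge to a play of $\sigma_0$, and $g_1,g_3,\dots$ to a play of $\sigma_1$. These plays have the same trace, and both have limit priority $3$. This again contradicts disjointness.
\end{proof}

\section{Undecidability}
The two lemmas give our last main result.

\begin{theorem}\label{thm:undecidable}
Refinement of finite-state angelic processes is $\Pi^0_1$-complete. It is so already when $P$ has one strong constraint for the angel and one weak constraint for the demon, and $Q$ has one weak constraint for the angel and one strong constraint for the demon.
\end{theorem}
\begin{proof}
Membership in $\Pi^0_1$ is Theorem~\ref{thm:regular}. For hardness we calculate as follows.
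\begin{align*}
&R_0\sqsubseteq R_1^d\hint{Lemma~\ref{lem:sep}}\\
\iff{}&R_0\text{ and }R_1\text{ are not separable}\hint{Lemmas~\ref{lem:complete} and~\ref{lem:sound}}\\
\iff{}&\text{there is no strip}
\end{align*}
Consider the strong constraint that infinitely many $2$s imply infinitely many $3$s, and the weak constraint that nonzero priorities occur infinitely often. The kinds of $R_0$ are obtained by giving the first to the angel and the second to the demon. Those of $R_1^d$ are obtained by the opposite assignment.
\end{proof}

\begin{corollary}
Equivalence of finite-state angelic processes is undecidable. No recursively enumerable proof system is sound and complete for their refinement. There is no computable bound on the height of a labelling needed to refute a refinement.
\end{corollary}
\begin{proof}
We have $P\sqsubseteq Q$ exactly when $P\sqcup Q$ is equivalent to $Q$. A $\Pi^0_1$-complete set is not recursively enumerable. A computable bound would decide refinement, by Lemma~\ref{lem:aut}.
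\end{proof}

\section{Final Considerations}
No play of $R_0$ or $R_1^d$ violates both constraints, so the reduction does not depend on which player's constraints take precedence. By Theorem~\ref{thm:regular}, restricting attention to $\omega$-regular postconditions does not avoid it either.

\chapter{Conclusions}\label{ch:end}
We close by reviewing what has been established and what remains open.

\section{Contributions}
Refinement of finite angelic processes is determined by $\omega$-regular postconditions, so every failure has a finite certificate. Under weak fairness it can be decided in exponential time, as it can without fairness. Under strong fairness it is undecidable. For the programme of~\cite{Rib}, this means that a refinement checker for weakly fair finite-state processes is possible, while any effective set of laws for strongly fair ones must be incomplete.

\section{Future Work}
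Our results do not classify every combination of constraints. In particular, we do not know whether refinement is decidable when the angel of $P$ is strongly fair and all other constraints are weak. The exact complexity in Theorem~\ref{thm:weak} with an unbounded number of strong constraints is also open.

We have not treated hiding or parallel composition, nor constructed a formal link with the UTP theories of~\cite{Rib}. Theorem~\ref{thm:undecidable} applies to any richer algebra in which our processes can be effectively expressed with the same refinement order.

\appendix
\chapter{Fair Angelic Processes}\label{app:model}

\begin{proof}[Proof of Lemma~\ref{lem:fair}]
We take the product with a deterministic automaton that reads marks and outputs priorities. If it preserves the kind of every play, the product is equivalent to the original process.

A cyclic counter for each player replaces that player's weak constraints by a single one. With $k$ strong constraints, at most $2k+2$ marks remain relevant. We keep their latest appearance record~\cite{GTW}, that is, a list in which the marks of each step are moved to the front. Let $j$ be the deepest position from which a mark is moved, or $0$ if there is none, and let $M$ be the set of the first $j$ marks. We output $3j+b$, where $b\in\{0,1,2\}$ encodes the kind of a play whose set of recurring marks is $M$. The greatest recurring $j$ is the number of recurring marks, and eventually $M$ is the set of those marks whenever this $j$ is output. So kinds are preserved, and the size bounds follow.

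If the angel has only weak constraints, we apply this construction to the constraints of the demon alone, so that every output has kind $\top$ or $\obs$. We then output a new priority $0$, of kind $\bot$, except at steps carrying the angel's mark. At such a step we output one plus the greatest priority produced since the previous such step, with the kind of that priority. The only abortive priority is now the least, so the process is tame.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
A move of $P$ and a move of $P^d$ at the same state intersect. So any strategies of $P$ and $P^d$ have a common play. If both are safe, the play is observable, and its trace cannot belong to both $W$ and $\overline W$.

Now consider the game in which the angel chooses moves of $P$ and the demon chooses steps, and a player with no option loses. The angel wins an infinite play if it is miraculous, or is observable with trace in $W$. If $P\not\models W$, then by K1 the demon has a winning strategy. In $P^d$ we play the set of his answers to all the moves at the current state. When a step is selected, we proceed as if a move with that answer had been played. This strategy is safe in $P^d$ and establishes $\overline W$.
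\end{proof}

\chapter{Regular Postconditions}\label{app:regular}

\section{Borel Postconditions}
For the induction we generalise processes to \emph{systems}. States and priorities are still finite in number, but the alphabet may be countable, and the moves $\delta(u,s)$ may depend on the trace $u$ so far. A pair $(u,s)$ is a \emph{position}. A strategy may start at any position $(u,s)$, and then all its traces begin with $u$. It is \emph{positional} if its move depends only on the position.

Theorem~\ref{thm:borel} is a special case of part (a) below. The construction merges histories according to an order, an idea familiar from determinisation~\cite{MS,Pit}. Part (b) is a memory bound of the type studied in~\cite{CO,BCMP}; we prove it for use in Appendix~\ref{app:weak}, and claim no novelty for it.

\begin{lemma}\label{lem:merge}
Let $\sigma$ be a safe strategy in a system.
\begin{enumerate}
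\item[(a)] There are a safe strategy $\sigma'$ from the same position and a $\mathbf\Pi^0_3$ set $C$ such that $\Out(\sigma')\subseteq C\subseteq\Out(\sigma)$.
\item[(b)] If no abortive priority is below an observable one, there is a safe positional strategy $\sigma'$ from the same position with $\Out(\sigma')\subseteq\Out(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove each part by induction on the number of priorities, using the same construction. With no priorities there are no steps, and we take $\sigma'=\sigma$ and $C=\emptyset$. Otherwise let $d$ be the greatest priority.

\emph{Checkpoints.} A \emph{checkpoint} is a history of $\sigma$ that is empty or ends with priority $d$. Checkpoints form a countable tree under extension. For a trace $x$, let $K_x$ be the subtree of checkpoints over prefixes of $x$. An infinite branch of $K_x$ gives a play of $\sigma$ with trace $x$ and limit priority $d$.

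For each checkpoint $h$ we form a system without priority $d$. We keep only the moves whose steps of priority $d$ all lead to end positions of children of $h$, and we delete those steps from them. The behaviour of $\sigma$ after $h$ is a safe strategy in this system, whose observable traces belong to $\Out(\sigma)$. Induction gives a safe strategy $\sigma_h$ with $\Out(\sigma_h)\subseteq\Out(\sigma)$. In part (a), there is a $\mathbf\Pi^0_3$ set $C_h$ between these two sets. In part (b), $\sigma_h$ is positional. For each move at each position of the reduced system, we fix an original move from which it arises.

\emph{An order.} We give the checkpoints distinct natural numbers. In the Kleene--Brouwer order, $g\KB h$ holds if $g$ properly extends $h$, or if, where their branches first differ, the checkpoint on the branch of $g$ has the smaller number. This order is total. An infinite descending sequence converges to an infinite branch, each node of which is a prefix of almost all terms. In particular, $\KB$ well-orders every subtree without infinite branches~\cite[Section 2.G]{Kec}. We define $g\prec h$ as follows:
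\begin{itemize}
\item if $d$ is miraculous, it means that $g$ has a smaller number than $h$;
\item otherwise, in part (a), it means that $g\KB h$ and $g$ has a smaller number than $h$;
\item otherwise, in part (b), it means that $g\KB h$.
\end{itemize}

\emph{The strategy.} A \emph{thread} is a pair $(h,k)$, where $h$ is a checkpoint, called its \emph{origin}, and $k$ is a history of $\sigma_h$. Its position is that of $k$. By induction on the trace, we define finite sets of threads called \emph{arrivals} and \emph{residents}. Initially the only arrival is $(\varepsilon,\varepsilon)$.

An arrival is a resident if its origin is $\prec$-minimal among the origins of arrivals at its position. Each other arrival is \emph{replaced} by a fixed resident at that position with a $\prec$-smaller origin. A resident $(h,k)$ plays the original move corresponding to $\sigma_h(k)$. A step $t$ of priority below $d$ produces the arrival $(h,kt)$. A step of priority $d$ produces $(g,\varepsilon)$, where $g$ is a fixed child of $h$ that ends at the position reached.

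The strategy $\sigma'$ follows these residents and replacements. In part (b) the order is total, so the position determines the origin, and $\sigma'$ is positional.

\emph{Safety.} Consider a play of $\sigma'$ with trace $x$. The origins of its residents belong to $K_x$. There are three cases.
\begin{enumerate}
\item There are finitely many replacements and finitely many steps of priority $d$. The origin is then eventually some $h$, and the play shares a tail and its trace with a play of $\sigma_h$. It is not abortive, and if it is observable then $x\in\Out(\sigma_h)$.
\item Case 1 fails and $d$ is miraculous. Replacements lower the number of the origin, so $d$ occurs infinitely often. The play is miraculous.
\item Case 1 fails and $d$ is not miraculous. Every replacement and every step of priority $d$ lowers the origin in $\KB$, and nothing else changes it. So the origins converge to an infinite branch of $K_x$. As $\sigma$ is safe, $d$ is observable and $x\in\Out(\sigma)$. In part (a), replacements also lower the number, so $d$ occurs infinitely often and the play is observable. In part (b), there is no abortive priority at all.
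\end{enumerate}
Hence $\sigma'$ is safe and $\Out(\sigma')\subseteq\Out(\sigma)$. This proves (b).

\emph{The set $C$.} We continue with part (a). A checkpoint $h$ is \emph{persistent} on $x$ if it is the origin of a resident over every sufficiently long prefix of $x$. If $d$ is miraculous, \emph{live} means persistent. Otherwise $h$ is \emph{live} on $x$ if, over every sufficiently long prefix, some resident has an origin equal to or extending $h$. In either case the set $L_h$ of traces on which $h$ is live is $F_\sigma$.

Let $C$ contain the traces $x$ on which infinitely many checkpoints are live, or some $h$ with $x\in C_h$ is live. With $F$ ranging over finite sets of checkpoints,
\[\overline C=\bigcup_F\Bigl(\bigcap_{h\notin F}\overline{L_h}\ \cap\ \bigcap_{h\in F}\overline{C_h}\Bigr).\]
This is a countable union of $G_\delta$ sets, so $C$ is $\mathbf\Pi^0_3$. In case 1 above the final origin is live, and in case 3 all nodes of the infinite branch are live. Therefore $\Out(\sigma')\subseteq C$.

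It remains to show that $x\in\Out(\sigma)$ when infinitely many checkpoints are live on $x$. There is no $\prec$-chain of $|S|+1$ persistent checkpoints, since two of them would be origins of residents at one position. If $d$ is miraculous, the situation therefore cannot arise. Otherwise, suppose $x\notin\Out(\sigma)$. Then $K_x$ has no infinite branch.

The origin of a resident over $ua$ is either the origin of a resident over $u$, or a child of such an origin whose own trace is $ua$. Hence a checkpoint that is the origin of residents over infinitely many prefixes of $x$ is persistent. Likewise, a checkpoint that is a prefix of origins of residents over infinitely many prefixes is live. If $h$ is live but not persistent, only finitely many of its children ever arrive along $x$, and so one of them is live.

Since $K_x$ has no infinite branch, every live checkpoint is thus a prefix of a persistent one. So infinitely many checkpoints are persistent. We list them by increasing number. As $\KB$ well-orders $K_x$, the list has an infinite subsequence that is also increasing in $\KB$. This is an infinite $\prec$-chain of persistent checkpoints, a contradiction.
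\end{proof}

\section{Labellings}
We describe nested postconditions by \emph{patterns}. A pattern $(L,\chi)$ has a prefix-free set $L\subseteq\Sigma^+$ of \emph{leaves}, and a colouring $\chi$, with values $0$ and $1$, of the infinite words that have no prefix in $L$.

Let $N$ be a set of finite words, called \emph{junctions}, that contains $\varepsilon$ and is disjoint from $L$. We say that $(L,\chi)$ is \emph{assembled with colour $b$} from patterns $(L_u,\chi_u)$, for $u\in N$, if:
\begin{itemize}
\item $N\cup L=\{\varepsilon\}\cup\bigcup_{u\in N}uL_u$;
\item $\chi(ux)=\chi_u(x)$ whenever $u\in N$ and $x$ has no prefix in $L_u$;
\item $\chi(x)=b$ whenever $x$ has infinitely many prefixes in $N$.
\end{itemize}
The pattern with $L=\Sigma$ has \emph{rank} $0$. Any other pattern has rank at most the ordinal $\alpha$ if it is assembled from patterns of rank below $\alpha$. The next lemma is a form of the classical separation and Hausdorff--Kuratowski theorems~\cite[Section 22]{Kec}.

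\begin{lemma}\label{lem:rank}
If $C_0$ and $C_1$ are disjoint $\mathbf\Pi^0_3$ sets, there is a pattern $(\emptyset,\chi)$ that has a rank and gives colour $b$ to every element of $C_b$.
\end{lemma}
\begin{proof}
Write $\overline{C_{1-b}}=\bigcup_jE_{2j+b}$, where each $E_n$ is $G_\delta$. Then $E_n$ is the set of words with infinitely many prefixes in some $F_n\subseteq\Sigma^*$, and we may add all words of length $n$ to $F_n$. The sets $E_n$ cover $\Sigma^\omega$. Let $\chi(x)$ be the parity of the least $n$ with $x\in E_n$. This is $b$ on $C_b$.

Let $\Pi(u,n)$ be the pattern whose leaves are the minimal nonempty words $w$ with $uw\in\bigcup_{m<n}F_m$, and whose colouring is $x\mapsto\chi(ux)$. It is assembled with colour $n\bmod2$ from the patterns $\Pi(uv,n+1)$. Here the junctions $v$ are $\varepsilon$ and the words that have no leaf as a prefix and satisfy $uv\in F_n$.

Suppose $\Pi(\varepsilon,0)=(\emptyset,\chi)$ has no rank. Then we can successively choose components $\Pi(u_n,n)$ with no rank, where $u_0=\varepsilon$ and $u_{n+1}$ extends or equals $u_n$. The prefixes of $u_{n+1}$ longer than $u_n$ avoid $F_m$ for all $m<n$. If the lengths of the $u_n$ are unbounded, their limit belongs to no $E_m$, which is impossible. Otherwise $u_n$ is eventually some $u$. For $n>|u|+1$ the pattern $\Pi(u,n)$ has rank $0$, again a contradiction.
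\end{proof}

A \emph{task} consists of the finite states, priorities and moves of a process, two sets of priorities $\Good_0$ and $\Good_1$, a set $I$ of initial states, and a downward-closed family $\mathcal F$ of sets of states. A pattern $(L,\chi)$ \emph{solves} the task if there are strategies from the states in $I$, played until the trace reaches $L$, such that:
\begin{itemize}
\item every infinite play with trace $x$ has its limit priority in $\Good_{\chi(x)}$;
\item for every $w\in L$, the set of last states of histories over $w$ belongs to $\mathcal F$.
\end{itemize}

\begin{lemma}\label{lem:finite}
A task that is solved by a pattern with a rank is solved by a pattern of finite rank.
\end{lemma}
\begin{proof}
We use induction on the rank, for all tasks at once. Rank $0$ is immediate. Let a solution $(L,\chi)$ be assembled with colour $b$ from patterns $(L_u,\chi_u)$ of smaller rank, and fix its strategies. For $u\in N\cup L$, let $I_u$ be the set of last states of histories over $u$.

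\emph{One history per state.} Consider a game with positions $(u,s)$, where $u\in N$ and $s\in I_u$. The angel chooses a history over $u$ that ends in $s$. The demon extends it to a history over a next junction $uw$, with $w\in L_u$, and loses if he cannot. The game continues from the end position of the extension, and the round has the greatest priority in the added segment. The angel wins an infinite play if its limit priority is in $\Good_b$, which is a parity condition after renumbering.

She wins from every position, by choosing any history first, and afterwards always the history just produced. By K2 she has a positional winning choice $h(u,s)$.

\emph{Finitely many subtasks.} For $u\in N$ and $w\in L_u$, let $R_{u,w}$ be the set of triples $(s,p,s')$ such that $s\in I_u$, and $h(u,s)$ has an extension over $uw$ that ends in $s'$ and whose added segment has greatest priority $p$.

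We enlarge the states to such triples, which record the starting state, the greatest priority seen, and the current state. The subtask of $u$ has initial states $(s,0,s)$ for $s\in I_u$, the same sets $\Good_0$ and $\Good_1$, and the family of all subsets of the sets $R_{u,w}$. The pattern $(L_u,\chi_u)$ solves it, using the given strategies after the histories $h(u,s)$. By induction, it has a solution $(L'_u,\chi'_u)$ of finite rank. There are only finitely many distinct subtasks, so we can choose all these solutions to have rank at most one number $k$.

\emph{Reassembly.} We assemble a new pattern with colour $b$, giving each new junction $v$ an old junction $\varphi(v)$. We start with $\varphi(\varepsilon)=\varepsilon$. If $\varphi(v)=u$, we attach $(L'_u,\chi'_u)$ at $v$, and use its strategies there. For each $w'\in L'_u$, we choose $w\in L_u$ such that $R_{u,w}$ contains all triples reached over $w'$. If $uw\in N$, then $vw'$ is a junction and $\varphi(vw')=uw$. Otherwise $uw\in L$, and $vw'$ is a leaf.

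The states reached at $vw'$ belong to $I_{uw}$. So the strategies can be continued at junctions, and the condition on leaves holds. A play with finitely many junctions ends inside a solution of a subtask, and satisfies the required condition. A play with infinitely many junctions gives, through $\varphi$, a play of the above game that is consistent with $h$ and has the same limit priority. That priority is in $\Good_b$. The new pattern therefore solves the task, and its rank is at most $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:label}]
We form a task from the union of $R_0$ and $R_1$, with states and priorities made disjoint. The set $I$ contains the two initial states, and $\mathcal F$ is empty, so that a solution has no leaves. The set $\Good_b$ contains the miraculous priorities of both processes and the observable priorities of $R_b$. A pattern $(\emptyset,\chi)$ solves this task exactly when $R_b\models\chi^{-1}(b)$ for both values of $b$.

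By Theorem~\ref{thm:borel} and Lemma~\ref{lem:rank}, there is a solution with a rank. By Lemma~\ref{lem:finite}, there is one of finite rank.

Finally, a pattern of rank at most $k$ has a labelling of height $2k+1$ in which the colour of a word is the parity of its greatest recurring label. This follows by induction: we label the junctions by $2k+b$, and use the labellings of the components elsewhere. For our solution this gives $\chi^{-1}(0)=W_\nu$.
\end{proof}

\section{Automata}
\begin{proof}[Proof of Lemma~\ref{lem:aut}]
We construct an alternating tree automaton that accepts $\nu$ exactly when $P\models W_\nu$. It stores a state $s$ of $P$ and a function $m:D\to\{0,\dots,e\}$, initially zero. At a node $u$, it chooses a move existentially and a step $(a,p,s')$ universally. It replaces each $m(q)$ by $\max(m(q),\nu(u))$, emits the pair $(p,m(p))$, resets $m(q)$ to $0$ for all $q\le p$, and proceeds to $ua$ in state $s'$.

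If $p$ is the limit priority of a play, then eventually $m(p)$ is reset only when it is emitted. So the lexicographically greatest recurring pair is $(p,n)$, where $n$ is the greatest recurring label. The automaton accepts the play if $p$ is miraculous, or if $p$ is observable and $n$ is even. This is a parity condition on the ordered pairs.

The automaton has size polynomial in $|P|$ and $(e+1)^{|D|+1}$. We intersect it with the complement of the automaton for $Q$, and apply K3. If $\nu$ is a regular tree, then $W_\nu$ is recognised by a deterministic parity automaton.
\end{proof}

\chapter{Weak Fairness}\label{app:weak}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Let $\sigma$ be safe, with $\Out(\sigma)\subseteq W$. Call a priority \emph{high} if it is at least some miraculous priority, and \emph{low} otherwise. No low priority is miraculous. By tameness, no abortive high priority is below an observable one.

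\emph{Junctions.} We define junctions inductively, starting with $\varepsilon$. If $u$ is a junction, then so is $uw$ whenever $w$ is a minimal nonempty word such that every history over $uw$ has a high priority among its last $|w|$ steps.

Suppose a trace $x$ has a last junction $u$. Over every longer prefix there is a history with only low priorities after $u$. By K\"onig's lemma, some play with trace $x$ has a low limit priority. It is neither miraculous nor abortive, so $x\in\Out(\sigma)$.

\emph{A system of segments.} We form a system over the alphabet $\Sigma^+$, identifying each junction with the sequence of segments leading to it. For each history $h$ over a junction $u$ that ends in $s$, there is a move at $(u,s)$. It contains the step $(w,p,s')$ if $uw$ is a next junction, and $h$ has an extension over $uw$ that ends in $s'$ and whose added segment has greatest priority $p$. All these priorities are high.

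The strategy $\sigma$ induces a safe strategy in this system, by choosing one extension for each step. Its observable traces, once concatenated, belong to $\Out(\sigma)$. Lemma~\ref{lem:merge}(b) gives a safe positional strategy $\tau$ with the same property.

Let $C$ contain the traces with finitely many junctions, together with the concatenations of the traces in $\Out(\tau)$. Then $C\subseteq\Out(\sigma)\subseteq W$. Moreover $P\models C$. At each junction the angel takes a history that yields the move of $\tau$, and follows $\sigma$ from that history until the next junction. A play with infinitely many junctions has the trace and limit priority of a play of $\tau$. Any other play shares a tail with a play of $\sigma$, and its trace is in $C$.

\emph{The labelling.} Between successive junctions $u$ and $uw$, we record the set of triples $(s,p,s')$ such that $\tau$ is defined at $(u,s)$ and its move contains $(w,p,s')$. As $\tau$ is positional, a trace with infinitely many junctions is in $C$ exactly when its sequence of records contains a path from the initial state with an observable limit priority.

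A nondeterministic B\"uchi automaton with $O(|S|(|D|+1))$ states recognises such sequences, by guessing the path and its limit priority. By K4 there is an equivalent deterministic automaton with $O(|S|(|D|+1))$ priorities, which we take to accept when the greatest recurring one is even. We label each nonempty junction by the priority that this automaton reaches there, and every other word by $0$. Then $W_\nu=C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
Let $A$ be a nondeterministic top-down automaton on finite ranked trees, with one initial state. The process $P_A$ has the states of $A$, and a state $\fin$ that repeats $\checkmark$ forever. A transition $q\to f(q_1,\dots,q_r)$ with $r\ge1$ gives a move at $q$ that has, for each $j$, a step with event $(f,j)$ to $q_j$. A transition for a constant $f$ gives a move with one step, with event $f$, to $\fin$. The angel's constraint requires infinitely many occurrences of $\checkmark$.

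By K\"onig's lemma, the safe strategies are the accepting runs of $A$ on finite trees. The set $\Out(\sigma)$ consists of the padded root-to-leaf paths of the tree. If the paths of one ranked tree are among those of another, the trees are equal. So $P_A\sqsubseteq P_B$ exactly when $B$ accepts every tree accepted by $A$, and K5 applies.
\end{proof}

\end{document}
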